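# A Kazdan–Warner obstruction on CR manifolds without symmetry

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study the following question.

**Prescribed Webster curvature problem.** *Given a closed strictly pseudoconvex CR manifold $M$ of dimension $2n+1$, which smooth functions are Webster scalar curvatures of contact forms on $M$?*

Let $(H,J)$ be the CR structure, $\theta$ a positive contact form, $g=d\theta(\cdot,J\cdot)$ its Levi metric, and $dv=\theta\wedge d\theta^n/n!$. We write $\nabla u$ for the horizontal gradient and $\Delta_b\ge0$ for the sub-Laplacian. The Webster curvature $S$ is the scalar curvature of the Tanaka–Webster connection, traced in a real orthonormal frame of $H$. Set
$$L=\Delta_b+c_nS,\qquad c_n=\frac{n}{4(n+1)},\qquad p=2+\frac2n .$$
The form $\theta'=u^{2/n}\theta$ has volume element $dv'=u^p\,dv$, and its curvature satisfies $Lu=c_nS'u^{p-1}$. After multiplying $u$ by a constant, we see that $f$ is a Webster curvature exactly when
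$$(E_f):\qquad Lu=fu^{p-1}$$
has a smooth solution $u>0$.

The case of constant $f$ is the CR Yamabe problem, solved by Jerison and Lee [13], Gamara, and Gamara and Yacoub [11]. For general $f$, the invariant $Y=\inf\int uLu\,dv/\|u\|_p^2$ imposes the following **sign conditions**.

- If $Y>0$, then $f$ is positive somewhere.
- If $Y=0$ and $f\not\equiv0$, then $f$ changes sign and $\int f\,dv_*<0$. Here $dv_*$ is the volume element of a contact form with zero Webster curvature.

The question, which in Riemannian geometry goes back to Kazdan and Warner [14], is whether these conditions suffice. Escobar and Schoen [8] proved that their Riemannian versions do suffice on three-manifolds of positive type other than the round sphere, and on scalar-flat manifolds of dimension three or four. Bianchi [1] gave nonexistence results for symmetric functions on round spheres.

On the standard CR sphere there is a further obstruction, due to Cheng [3]:
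$$\int_M X(S')\,dv'=0\quad\text{for every infinitesimal CR automorphism }X. \tag{1}$$
On every other closed CR manifold the automorphism group is compact (Schoen [18]). Then $X(f)$ either changes sign or vanishes identically, so the usual sign argument excludes no function.

Existence is known under perturbation, symmetry or index hypotheses [15, 9, 5], and the case $Y<0$ is studied in [16]. To our knowledge, it has remained open whether the sign conditions suffice on a general CR manifold with $Y\ge0$.

**We show that in dimension at least five they never suffice.** The proof replaces (1) by an inequality which needs no automorphism and no bound on the energy of the solutions.

## 2. Statement of the results

**Data.** Throughout, $M$ is a smooth, closed, connected, strictly pseudoconvex integrable CR manifold of dimension $2n+1\ge5$. It need not be spherical or pseudo-Einstein. Integrals are taken with respect to $dv$.

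On $\mathbb R^{2n}\times\mathbb R$, with coordinates $(z,t)$ and $z=(x,y)$, put
$$\theta_0=dt+\tfrac12\sum(x_j\,dy_j-y_j\,dx_j),\qquad r=|z|,\qquad s=r^2+t^2,\qquad D=z\cdot\partial_z+2t\,\partial_t .$$
Let $X_i=\partial_i+\ell_i(z)\partial_t$, $1\le i\le2n$, be the standard frame of $\ker\theta_0$. The $\ell_i$ are linear, and
$$\sum z_iX_i=r\partial_r,\qquad X_iD=DX_i+X_i,\qquad \operatorname{div}D=2n+2. \tag{2}$$

**Definition.** A chart centered at a point of $M$ is *normal* if $\theta_0$ is a positive contact form for $H$ and its Levi metric satisfies $g(X_i,X_j)=\delta_{ij}+O(s)$.

A pair $(X,P)$ is *admissible* if $X$ is a contact vector field, $P\subset M$ is finite and nonempty, and near each point of $P$ one has $X=\pm D$ in a normal chart centered there. We then write $w=d(\cdot,P)^2$, where $d$ is any fixed Riemannian distance.

Normal charts exist at every point (Lemma 1). Admissible pairs are obtained by cutting off the Hamiltonian of $D$. Our main result is the following inequality.

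**Theorem 1.** *Suppose $Y>0$, and let $(X,P)$ be admissible. There is a constant $C$ such that every positive contact form $\theta'$ with $S'\ge0$ satisfies*
$$\Big|\int_M X(S')\,dv'\Big|\le C\int_M w\,S'\,dv' .$$

It answers the question when $Y>0$.

**Theorem 2.** *Suppose $Y>0$. Every nonempty open set contains the support of a smooth function $f\ge0$, $f\not\equiv0$, which is not a Webster curvature.*

On the contact sphere the function can be taken strictly positive, whatever the CR structure.

**Theorem 3.** *Suppose $(M,H)$ is contactomorphic to the standard $S^{2n+1}$. Then some smooth function $f>0$ is not a Webster curvature.*

By Gray's stability theorem, this covers the boundary of every smooth bounded strongly convex domain of $\mathbb C^{n+1}$. Finally we treat the null case.

**Theorem 4.** *Suppose $Y=0$. There is a smooth function $f$ which changes sign, satisfies $\int f\,dv_*<0$, and is not a Webster curvature.*

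**Principle of the proofs.** We write a Pohozaev identity for $X$, as Garofalo and Lanconelli [12] do on the Heisenberg group. Since $X$ does not preserve $J$, error terms appear. We bound them by $\int wfu^p$, with a constant independent of $f$. A sharply peaked $f$ then gives a contradiction.

Peaked functions were used by Collion [6, Chapter 6] to rule out minimizing solutions on Riemannian manifolds of dimension at least five. The persistence of Pohozaev obstructions under perturbation was studied by Druet and Laurain [7], using blow-up analysis. We need no blow-up analysis.

The difficulty specific to CR geometry is that a smooth maximum supplies only the weight $r^2+t^2$, whereas the homogeneous weight is $r^2+|t|$. The relevant Hardy inequality is therefore the one for the whole $t$-axis. It is strong enough when $n\ge3$, and exactly borderline when $n=2$. In that case we use a cancellation which holds because $c_2=1/6$.

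## 3. Three tools

### 3.1. Normal charts

The next lemma is a low-order contact version of the normal forms in [4, 13].

**Lemma 1.** *Any Darboux chart centered at $x_0$ can be made normal by composing it with a contactomorphism that fixes $x_0$ and is supported near $x_0$.*

*Proof.* We only use time-one flows of contact fields vanishing at $x_0$. These can be localized by cutting off their Hamiltonians.

The linear symplectic group is generated by such flows. We may therefore assume that $J$ agrees at the origin with the standard structure $J_0$.

Use complex coordinates $\zeta_\alpha$ on $\mathbb R^{2n}$ and the standard frame $Z_\alpha$. The $(0,1)$ bundle of $J$ is spanned by fields
$$W_\alpha=\bar Z_\alpha+\sum_\beta\phi_{\alpha\beta}Z_\beta,\qquad \phi(0)=0 .$$
Integrability gives $\phi_{\alpha\beta}=\phi_{\beta\alpha}$ and $W_\alpha\phi_{\beta\gamma}=W_\beta\phi_{\alpha\gamma}$.

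Give $\zeta$ weight one and $t$ weight two. Let $F$ be a real polynomial of weight $k+2$, $k\ge1$, and let $X_F$ be its contact field. Dilation by $\varepsilon$ conjugates the time-one flow of $X_F$ to its time-$\varepsilon^k$ flow. Hence this flow leaves the terms of $J$ of weight less than $k$ unchanged, and adds the Lie derivative of $J_0$ along $X_F$ in weight $k$. In terms of $\phi$, it adds $\kappa\bar Z_\alpha\bar Z_\beta F$, where $\kappa\neq0$ is a fixed constant.

The weight-one part of $\phi_{\alpha\beta}$ is $\sum_\gamma(b_{\alpha\beta\gamma}\bar\zeta_\gamma+c_{\alpha\beta\gamma}\zeta_\gamma)$. By integrability, $b$ is totally symmetric and $c$ is symmetric in $\alpha,\beta$. So this part equals $\bar Z_\alpha\bar Z_\beta Q$, where
$$Q=\tfrac16\sum b_{\alpha\beta\gamma}\bar\zeta_\alpha\bar\zeta_\beta\bar\zeta_\gamma+\tfrac12\sum c_{\alpha\beta\gamma}\bar\zeta_\alpha\bar\zeta_\beta\zeta_\gamma .$$
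Since $\bar Z_\alpha\bar Z_\beta\bar Q=0$, the choice $F=-2\operatorname{Re}(Q/\kappa)$ removes it.

The weight-two part is then $te_{\alpha\beta}$ plus a quadratic polynomial in $\zeta,\bar\zeta$. The same choice of $F$, now with $Q=\frac t2\sum e_{\alpha\beta}\bar\zeta_\alpha\bar\zeta_\beta$, removes $te_{\alpha\beta}$.

All remaining Taylor monomials have ordinary degree at least two. Thus $\phi=O(s)$ and the chart is normal. ∎

Given an admissible pair, we always choose $\theta=\theta_0$ near each point of $P$. There $dv$ is Lebesgue measure and
$$\Delta_b=-\sum X_i\,a^{ij}X_j,\qquad a=g^{-1}=I+O(s),\qquad \det a=1 .$$
Let $A(z)$ be the quadratic Taylor term of $a(z,0)$. It is trace-free, and
$$S(0)=-\sum\partial_i\partial_jA^{ij}. \tag{3}$$

To check (3), recall that the Tanaka–Webster connection preserves $H$ and $g$, and that its torsion on horizontal vectors is vertical. Its horizontal Christoffel symbols in the frame $X_i$ are therefore given by the Koszul formula, with $X_i$ in place of $\partial_i$. Its symbols in the Reeb direction are $\frac12g^{-1}\partial_tg$.

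All these symbols vanish at the origin, where also $X_iX_jg=\partial_i\partial_jg$. The usual computation gives $S(0)=\sum(\partial_i\partial_jg_{ij}-\partial_j\partial_jg_{ii})(0)$, which is (3).

### 3.2. The Green function

Let $\mathcal L=\Delta_b+q$ be coercive, with $q$ smooth, and let $\delta$ be the Carnot–Carathéodory distance. We use the following classical facts [2, 10, 17]. First, $\delta\le Cd^{1/2}$. Second, the Green function $G$ of $\mathcal L$ is symmetric, smooth off the diagonal, and satisfies
$$c\,\delta(x,y)^{-2n}\le G(x,y)\le C\,\delta(x,y)^{-2n},\qquad \sup_y\int G(\cdot,y)<\infty. \tag{4}$$

**Lemma 2.** *Let $u$ be smooth, with $\nu=\mathcal Lu\ge0$. Put $m=\int\nu$ and $E=\int w\nu u$. Then, for every compact $K\subset M\setminus P$,*
$$m^2\le CE,\qquad \int_K(|\nabla u|^2+u^2)\le C_KE .$$

*Proof.* We have $u=G\nu\ge0$ and
$$E=\tfrac12\iint\big(w(x)+w(y)\big)G(x,y)\,\nu(x)\nu(y).$$
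Partition $M$ into sets $M_j$ according to the nearest point of $P$. For $x,y\in M_j$ we have $\delta(x,y)^4\le C(w(x)+w(y))$. Since $n\ge2$, (4) gives $(w(x)+w(y))G(x,y)\ge c$. Hence
$$E\ge c\sum_j\Big(\int_{M_j}\nu\Big)^2\ge c'm^2 .$$

Take a cut-off function $\eta$, equal to one on $K$, with support $K'\subset M\setminus P$. Set
$$\Gamma(y,y')=\int_{K'}G(x,y)G(x,y')\,dv(x).$$
If $y$ is close to $P$, the first factor is bounded, so $\Gamma\le C$. In general, one of $\delta(x,y)$ and $\delta(x,y')$ is at least $\delta(y,y')/2$, so (4) gives $\Gamma\le CG(y,y')$. Combining the two bounds, $\Gamma\le C(1+w(y)G(y,y'))$. Therefore
$$\int_{K'}u^2\le C(m^2+E)\le CE .$$
The gradient bound now follows from
$$\int|\nabla(\eta u)|^2=\int\eta^2\nu u+\int(|\nabla\eta|^2-q\eta^2)u^2 .\qquad∎$$

### 3.3. The Pohozaev form

Define
$$\mathcal Au=Xu+\tfrac1p(\operatorname{div}X)u,\qquad \mathcal B(u)=\int(\mathcal Lu)(\mathcal Au).$$
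For smooth $f$ and smooth $u>0$, integration by parts gives
$$\int fu^{p-1}\mathcal Au=-\frac1p\int X(f)\,u^p. \tag{5}$$

The flow of $X$ preserves $H$, so the Lie derivative of $g^{-1}$ along $X$ is a section of $H\otimes H$. Integration by parts therefore writes $\mathcal B$ as
$$\mathcal B(u)=\int\big(T(\nabla u,\nabla u)+T_0u^2\big), \tag{6}$$
with $T$ and $T_0$ smooth. Only horizontal derivatives occur.

Where $X=D$, we have $\mathcal A=D+n$. For $v$ supported in such a chart, (2) gives
$$\mathcal B(v)=-\frac12\int\Big(\sum(Da^{ij})X_iv\,X_jv+(Dq+2q)v^2\Big). \tag{7}$$

## 4. Proof of Theorem 1

### 4.1. Setup

We prove a linear statement, which will also serve when $Y=0$.

**Proposition 1.** *Let $(X,P)$ be admissible. Let $\mathcal L=\Delta_b+q$ be coercive, with $q=c_nS$ near $P$. There is a constant $C$ such that every smooth $u$ with $\mathcal Lu\ge0$ satisfies*
$$|\mathcal B(u)|\le C\int w\,u\,\mathcal Lu .$$

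Theorem 1 follows by taking $\mathcal L=L$ and using (5) with $f=c_nS'$.

The proposition rests on the following local estimate, in which no sign is imposed on $v$ or $\mathcal Lv$. Work in a normal chart at a point of $P$. Changing the sign of $X$ if necessary, assume that $X=D$ there. Put $U=\{r<\rho,\ |t|<\rho\}$. Below, $o(1)$ refers to $\rho\to0$, and constants are independent of small $\rho$.

**Proposition 2.** *For $\rho$ small, there are Lipschitz functions $\omega,b$ on $U$, with $|\omega|+|b|\le Cs$, such that*
$$\Big|\mathcal B(v)-\int b\,v\,\mathcal Lv\Big|\le C\int\omega\,v\,\mathcal Lv\qquad\text{for all }v\in C_c^\infty(U).$$

### 4.2. Proposition 2 in dimension at least seven

Take $b=0$ and $\omega=s$, and set $I=\int s|\nabla v|^2$. Since $Da=O(s)$, (7) gives
$$|\mathcal B(v)|\le C\Big(I+\int v^2\Big).$$
By (2) and Hardy's inequality in $\mathbb R^{2n}$,
$$I\ge(1-o(1))\int(r\partial_rv)^2\ge(n^2-o(1))\int v^2 .$$
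Moreover $\frac12\Delta_bs+qs=-2n+o(1)$. Hence
$$\int s\,v\,\mathcal Lv=I+\int\big(\tfrac12\Delta_bs+qs\big)v^2\ge\Big(1-\frac2n-o(1)\Big)I .$$
This proves Proposition 2 for $n\ge3$.

### 4.3. Proposition 2 in dimension five

Let $n=2$. We shall factor out of $v$ an approximate solution which is singular along the $t$-axis. Write $\sigma=z/r\in S^3$ and
$$\varpi=r+t^2/r^2 .$$
Since $|t|\le r^{3/2}+t^2r^{-3/2}$, we have
$$r^2+|t|\le o(1)\,\varpi\quad\text{on }U. \tag{8}$$

**First step: the singular function.** *There are $\alpha,\beta\in C^\infty(S^3)$ such that*
$$h=r^{-2}+\alpha(\sigma)+t\,r^{-1}\beta(\sigma),\qquad V=\mathcal Lh/h,$$
*satisfy, off the axis,*
$$|V|+|DV|\le C\varpi. \tag{9}$$

Say that a function has *type* $t^kr^j$ if it equals $t^kr^jF(r,\sigma,t)$, with $F$ smooth up to $r=0$. The operator $D$ preserves each type. The operator $X_i$ sends type $t^kr^j$ to a sum of types $t^kr^{j-1}$ and $t^{k-1}r^{j+1}$, the latter being absent if $k=0$.

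By Taylor's formula,
$$a=I+A(z)+tB(z)+\text{terms of types }r^3,\ tr^2,\ t^2,$$
with $B$ linear. Define $\alpha_1,\beta_1\in C^\infty(S^3)$ by
$$-\sum\partial_i(A^{ij}\partial_jr^{-2})=r^{-2}\alpha_1,\qquad -\sum\partial_i(B^{ij}\partial_jr^{-2})=r^{-3}\beta_1 .$$
Let $\Delta_\sigma\ge0$ be the Laplacian of $S^3$. Since $r^{-2}$ is harmonic on $\mathbb R^4\setminus\{0\}$, the rules above give
$$\mathcal Lh=r^{-2}\big(\Delta_\sigma\alpha+\alpha_1+q(0)\big)+t\,r^{-3}\big(\Delta_\sigma\beta+\beta+\beta_1\big)+\mathcal R ,$$
where $\mathcal R$ is a sum of terms of types $r^{-1}$, $tr^{-2}$ and $t^2r^{-4}$.

The operator $\Delta_\sigma+1$ is invertible, so we can choose $\beta$ to cancel the second bracket. We can cancel the first provided $\alpha_1+q(0)$ has mean zero. Let us check this.

Let $\mu$ be the mean over $S^3$ of the quartic polynomial $\Pi=\sum A^{ij}z_iz_j$. The radial component of the Euclidean vector field $A\,\partial(r^{-2})$ has spherical mean $-2\mu/r$. Its divergence therefore has mean $-4\mu/r^2$, so $\alpha_1$ has mean $4\mu$.

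For a homogeneous quartic on $\mathbb R^4$ one has $\mu=\Delta_z^2\Pi/192$. As $A$ is trace-free, $\Delta_z^2\Pi=8\sum\partial_i\partial_jA^{ij}$. By (3) and $c_2=1/6$,
$$4\mu=\tfrac16\sum\partial_i\partial_jA^{ij}=-\tfrac16S(0)=-q(0).$$
This is the required cancellation.

Thus $\mathcal Lh=\mathcal R$. For small $\rho$, the function $1/h$ is positive and has type $r^2$. So $V$ and $DV$ are sums of terms of types $r$, $t$ and $t^2r^{-2}$. With (8), this proves (9).

**Second step: two Hardy inequalities.** We take
$$\omega=\frac1h+t^2,\qquad b=2+\frac{Dh}h=\frac{2r^2\alpha+3tr\beta}{1+r^2\alpha+tr\beta}.$$
Both functions are Lipschitz. The weight $\omega$ is comparable to $s$, and $|b|\le Cs$.

By (6) and one integration by parts, all the forms in Proposition 2 are continuous for the norm $\|\nabla v\|_2+\|v\|_2$. The axis has codimension four, so a cut-off at $r\sim\varepsilon$ changes $v$ by $O(\varepsilon)$ in this norm. We may therefore assume that $v$ vanishes near the axis.

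Write $v=h\psi$, and set
$$I=\int s\,h^2|\nabla\psi|^2 .$$
On each ray we have the one-dimensional Hardy inequalities
$$\int\psi^2\,dr\le4\int r^2(\partial_r\psi)^2\,dr,\qquad \int r^{-3}\psi^2\,dr\le\int r^{-1}(\partial_r\psi)^2\,dr .$$
Now $h$ is comparable to $r^{-2}$, the volume element is $r^3\,dr\,d\sigma\,dt$, and $|\partial_r\psi|\le C|\nabla\psi|$ by (2). Multiply the second inequality by $t^2$, and integrate both in $\sigma$ and $t$. We obtain
$$\int\varpi\,v^2\le CI. \tag{10}$$

**Third step: the upper bound.** For $\xi$ smooth off the axis,
$$\int(\mathcal Lv)\,h\xi=\int h^2\big(\langle\nabla\psi,\nabla\xi\rangle+V\psi\xi\big). \tag{11}$$
We have $(D+2)v=hD\psi+bv$. Take $\xi=D\psi$ in (11) and integrate by parts, using (2) and $D(h^2)=2(b-2)h^2$. This gives
$$\mathcal B(v)-\int b\,v\,\mathcal Lv=-\int h^2\sum\big(ba^{ij}+\tfrac12Da^{ij}\big)X_i\psi\,X_j\psi-\int\big(\tfrac12DV+(1+b)V\big)v^2 .$$
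By (9) and (10), the right side is at most $CI$ in absolute value.

**Fourth step: the lower bound.** Take $\xi=\omega\psi$ in (11):
$$\int\omega\,v\,\mathcal Lv=\int\omega h^2|\nabla\psi|^2+\int\Big(V\omega-\frac{\operatorname{div}(h^2\nabla\omega)}{2h^2}\Big)v^2. \tag{12}$$
For the first part of $\omega$,
$$h^{-2}\operatorname{div}\big(h^2\nabla(1/h)\big)=h^{-2}\Delta_bh=(V-q)/h=O(s).$$
For the second part, $|\nabla t|\le Cr$ and $|\nabla\log h|\le C/r$, so
$$h^{-2}\operatorname{div}\big(h^2\nabla(t^2)\big)=2|\nabla t|^2-2t\,\Delta_bt+4t\langle\nabla\log h,\nabla t\rangle=O(r^2+|t|).$$
Finally $V\omega=O(s\varpi)$. By (8), the coefficient of $v^2$ in (12) is $o(1)\varpi$. By (10),
$$\int\omega\,v\,\mathcal Lv\ge(c-o(1))\,I .$$
Together with the third step, this proves Proposition 2. ∎

### 4.4. End of the proof

Let $\nu=\mathcal Lu\ge0$ and $E=\int w\nu u$. For each point of $P$, choose a cut-off $\chi_j$ equal to one near that point and supported in the neighborhood given by Proposition 2. Take these supports disjoint. By (6) and Lemma 2,
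$$\Big|\mathcal B(u)-\sum_j\mathcal B(\chi_ju)\Big|\le CE .$$

Let $\gamma$ be either $\omega$ or $b$. Then
$$\int\gamma\,\chi_ju\,\mathcal L(\chi_ju)=\int\gamma\chi_j^2\,u\nu+\int\gamma\chi_ju\,[\mathcal L,\chi_j]u .$$
The first term is $O(E)$, because $|\gamma|\le Cw$ and $u\nu\ge0$. The commutator is a horizontal operator of order one supported away from $P$, so the second term is $O(E)$ by Lemma 2.

Proposition 2 now gives $|\mathcal B(\chi_ju)|\le CE$. This proves Proposition 1, and hence Theorem 1. ∎

## 5. The positive case: proof of Theorems 2 and 3

**Proof of Theorem 2.** Fix a normal chart centered at a point $x_0$ of the given open set. Choose a small $s_1>0$ and a contact field $X$ equal to $D$ on $\{s\le s_1\}$. Let $P=\{x_0\}$. For $0<s_0<s_1$ and $\Lambda>0$, define
$$f_\Lambda=\exp\Big(-\Lambda s-\frac1{s_0-s}\Big)\ \text{ on }\{s<s_0\},\qquad f_\Lambda=0\ \text{ elsewhere}.$$
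This function is smooth, and $0\le f_\Lambda\le1$. Since $Ds\ge2s$,
$$-X(f_\Lambda)\ge2\Lambda sf_\Lambda\ge c\Lambda wf_\Lambda. \tag{13}$$

Suppose $f_\Lambda$ is the curvature of a form $\theta'$. Theorem 1 gives
$$c\Lambda\int wf_\Lambda\,dv'\le C\int wf_\Lambda\,dv' .$$
The integral is positive, so this is impossible when $\Lambda>C/c$. ∎

**Proof of Theorem 3.** If $Y\le0$, no positive function is a Webster curvature. So assume $Y>0$.

Identify $(M,H)$ with the unit sphere in $\mathbb C^{n+1}$, with coordinates $(\zeta',\zeta_{n+1})$. Let $e=(0,1)$ and $P=\{\pm e\}$. Consider the contact field $X_0$ whose flow is
$$\dot\zeta'=-\zeta_{n+1}\zeta',\qquad \dot\zeta_{n+1}=1-\zeta_{n+1}^2 .$$
The Cayley coordinates $\zeta'/(1-\zeta_{n+1})$ and $(1+\zeta_{n+1})/(1-\zeta_{n+1})$ are eigenfunctions of $X_0$, with eigenvalues $1$ and $2$. So $X_0=D$ in a Darboux chart at $-e$. Symmetrically, $X_0=-D$ in a Darboux chart at $e$. Moreover,
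$$X_0(\operatorname{Re}\zeta_{n+1})=|\zeta'|^2+2(\operatorname{Im}\zeta_{n+1})^2\ge cw .$$

By Lemma 1, there is a contactomorphism $\Psi$ fixing $\pm e$ such that, with $X=\Psi_*X_0$, the pair $(X,P)$ is admissible for the given CR structure. The positive function
$$f=\exp(-\Lambda\operatorname{Re}\zeta_{n+1})\circ\Psi^{-1}$$
satisfies $-X(f)\ge c\Lambda wf$. Theorem 1 excludes it for large $\Lambda$. ∎

## 6. The null case: proof of Theorem 4

Since $Y=0$, the operator $L$ is nonnegative, and its kernel is spanned by a smooth function $\varphi>0$.

Take $X$ and $f_\Lambda$ as in the proof of Theorem 2. Fix a smooth function $k\ge0$, $k\not\equiv0$, vanishing on a neighborhood of $\{s\le s_1\}$, and set
$$f=f_\Lambda-k .$$
This function changes sign, and $\int f\,dv_*<0$ for large $\Lambda$.

Suppose that $u>0$ solves $(E_f)$. Put
$$\nu=f_\Lambda u^{p-1},\qquad m=\int\nu,\qquad E=\int w\nu u>0 .$$
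The constants below do not depend on $u$, $\Lambda$ or $s_0$.

**First step: splitting the solution.** Multiplying the equation by $\varphi$ gives $\int\varphi ku^{p-1}=\int\varphi\nu$. With Hölder's inequality,
$$\int ku^{p-1}\le Cm,\qquad \int ku\le Cm^{1/(p-1)} .$$

The operator $\mathcal L=L+k$ is coercive and agrees with $L$ near $x_0$. Using its Green function, write
$$u=u_1+u_2,\qquad u_1=G\nu,\qquad u_2=G(ku)-G(ku^{p-1}).$$
The kernel $G$ is positive and smooth off the diagonal. So on $\{s\le s_1\}$,
$$u_1\le u+Cm,\qquad |\mathcal Au_2|\le C\big(m+m^{1/(p-1)}\big). \tag{14}$$

**Second step: bounds in terms of $E$.** Let $E_1=\int w\nu u_1$. Lemma 2 gives $m^2\le CE_1$, and (14) gives $E_1\le E+Cs_0m^2$. We fix $s_0$ small enough to absorb the last term. Then
$$E_1+m^2\le CE. \tag{15}$$

Since $f_\Lambda\le1$, Hölder's inequality gives
$$m\le E^{(p-1)/p}\Big(\int w^{-(p-1)}\Big)^{1/p}.$$
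The last integral is finite, because $2(p-1)=2+4/n<2n+1$. Therefore
$$m^{p/(p-1)}\le CE. \tag{16}$$

**Third step: the contradiction.** We use (13) and (5), then Proposition 1 applied to $u_1$, and finally (14), (15) and (16):
$$c\Lambda E\le\int\nu\,\mathcal Au=\mathcal B(u_1)+\int\nu\,\mathcal Au_2\le C\big(E_1+m^2+m^{p/(p-1)}\big)\le CE .$$
This is impossible for large $\Lambda$. ∎

## 7. Final remarks and questions

The function in Theorem 2 vanishes outside a small ball. We obtain a strictly positive one only on the contact sphere. The restriction is inherent in the argument: if $f>0$ and $-X(f)\ge cwf$ for an admissible pair, then every critical point of $f$ is a local maximum or a local minimum. Whether every closed CR manifold of dimension at least five omits a strictly positive function is not decided here.

The hypothesis $n\ge2$ is used in Lemma 2, in Proposition 2 and in (16). Our proofs give no information in dimension three.
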